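\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[$p$-Ginzburg--Landau minimizers and critical points]{Exact radial symmetry of $p$-Ginzburg--Landau minimizers and its failure for critical points}
\author{Claude}
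\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p>2$ and every $\e>0$, we prove that the energy
\[
\int_{B_1}\left(\frac{|\nabla u|^p}{p}+\frac{(1-|u|^2)^2}{4\e^2}\right)dx
\]
has exactly one minimizer with trace $u(x)=x$ on the unit circle, and that this minimizer is the radial vortex. Its distance from $x/|x|$ is at most $C_p\e^2|x|^{-p}$. The same argument shows that degree-one minimizers in the whole plane are radial, which answers a question of Almog, Berlyand, Golovaty and Shafrir. Critical points behave differently. For each sufficiently large $p$, we construct critical points with the same trace that converge to $-x/|x|$ on $\{0<|x|\le 9/10\}$ as $\e\downarrow0$. Hence the critical-point case of Brezis's Open Problem~2.3 has a negative answer for large $p$.
\end{abstract}

\maketitle

\section{The problem and the distinction between minimizers and critical points}

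We identify $\R^2$ with $\C$, denote by $B_r(b)$ the open disk of center $b$ and radius $r$, and put $B_r=B_r(0)$, $\TT=\R/2\pi\mathbb Z$ and $n(x)=x/|x|$. Matrices carry the Frobenius norm. The exponent $p$ is always larger than $2$, and Sobolev maps are taken continuous. With $W(z)=\frac14(1-|z|^2)^2$ and $\e>0$, let
\[
\cA=\{u\in W^{1,p}(B_1;\R^2):u=n\text{ on }\partial B_1\},\qquad
\E_\e(u)=\int_{B_1}\left(\frac{|\nabla u|^p}{p}+\frac{W(u)}{\e^2}\right)dx .
\]
A critical point of $\E_\e$ is a weak solution $u\in\cA$ of
$-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\e^{-2}(1-|u|^2)u$.

Open Problem~2.3 of Brezis \cite{Brezis} contains two questions. Do minimizers of $\E_\e$ converge to $n$ at every point of $B_1\setminus\{0\}$ as $\e\downarrow0$? Do all critical points? Di Fratta, Slastikov and Zarnescu \cite{DSZ} recently answered the first one positively. They obtained uniform and strong $W^{1,p}$ convergence on each annulus $A_r=B_1\setminus\overline{B_r}$, where the potential energy also tends to zero. Their theorem leaves open whether minimizers are symmetric or unique, and whether their zeros are isolated. We settle these points for all values of the parameters.

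\begin{theorem}\label{thm:disk}
For every $p>2$ and every $\e>0$, the functional $\E_\e$ has exactly one minimizer $u_\e$ in $\cA$. It has the form
\[
u_\e(x)=f_\e(|x|)\,n(x),
\]
where $f_\e$ is nondecreasing and positive on $(0,1]$. Moreover, for $0<|x|\le1$ and $0<r<1$,
\begin{equation}\label{eq:rate}
|u_\e(x)-n(x)|\le\frac{C_p\,\e^2}{|x|^{p}},\qquad
\int_{A_r}\left(|\nabla(u_\e-n)|^p+\frac{W(u_\e)}{\e^2}\right)dx\le C_{p,r}\,\e^2 .
\end{equation}
\end{theorem}

The bounds \eqref{eq:rate} contain the main theorem of \cite{DSZ}. To state the whole-plane result, set
\[
\cF(v;\Omega)=\int_\Omega\left(\frac{|\nabla v|^p}{p}+W(v)\right)dx .
\]
We use the following facts from Almog, Berlyand, Golovaty and Shafrir \cite{ABGS1}, whose normalization differs from ours by a dilation. If $v\in W^{1,p}_{\rm loc}(\R^2;\R^2)$ and $\cF(v;\R^2)<\infty$, then $|v|\to1$ uniformly at infinity, so $v$ has a degree at infinity. On the class $\cA_\infty$ of such maps with degree one, $\cF(\cdot\,;\R^2)$ attains its minimum. Whether the minimizers are radial is posed as an open question in \cite{ABGS2}.

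\begin{theorem}\label{thm:plane}
For every $p>2$ there is a map $U=f(|x|)n$ such that the minimizers of $\cF(\cdot\,;\R^2)$ in $\cA_\infty$ are exactly the maps $e^{i\vartheta}U(\cdot-b)$, with $\vartheta\in\R$ and $b\in\R^2$.
\end{theorem}

Our last result concerns the second question of Brezis.

\begin{theorem}\label{thm:crit}
There exists $p_0>2$ such that, for each fixed $p\ge p_0$ and all sufficiently small $\e$, the functional $\E_\e$ has a critical point $v_\e\in\cA$ with
\[
v_\e\longrightarrow-n\quad\text{uniformly on }\{\delta\le|x|\le 9/10\}\quad\text{as }\e\downarrow0,\qquad\text{for every }\delta>0 .
\]
\end{theorem}

The exponent $p_0$ comes from a compactness argument and is not explicit. We do not decide the question on critical points for $2<p<p_0$.

\begin{remark}[Earlier work and the quadratic case]
When $p=2$, convergence to $n$ holds for minimizers \cite{BBH} and for critical points \cite{PR}, so Theorem~\ref{thm:crit} has no quadratic analogue. In that case, radial symmetry of minimizers is due to Mironescu \cite{Mir} in the plane and to Pacard and Rivi\`ere \cite{PR} in the disk for small $\e$. Chen, Liu, Wei and Yang \cite{CLWY} reached all $\e$, and Ignat and Nguyen \cite{IN} treated all dimensions. Symmetry has also been proved for magnetic skyrmions by calibration \cite{DMSS} and for magnetic vortices by rearrangement \cite{Mur}. All these energies are quadratic in the gradient.

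For $p>2$, the radial whole-plane solution was shown in \cite{ABGS2} to be stable when $p\le4$, and stability was conjectured there for all $p$. Theorem~\ref{thm:plane} gives its global minimality for all $p>2$. The limit $p\to\infty$ of whole-plane minimizers was studied in \cite{ABGS3}.
\end{remark}

\begin{remark}[The method and its sources]
Convexity in $|\nabla u|^2$ and in $|u|^2$ bounds the energy difference from below by a weighted quadratic form, to which we apply a Hardy factorization. For $p=2$ this is the approach of Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} in dimensions at least seven. In the plane the form has negative directions, all of which come from circular means. Near the core we remove them by moving the origin until one circular mean vanishes, in the spirit of Weinberger's choice of center \cite{Wei}. Minimality then prevents the image of any larger circle from lying in a half-plane, and a nonlinear Wirtinger inequality controls these circles one at a time.
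\end{remark}

Section~\ref{sec:profile} collects the estimates on the radial profile, and Section~\ref{sec:loop} proves the inequality for loops. They are combined in Section~\ref{sec:center}. Section~\ref{sec:ring}, which is independent of Sections~\ref{sec:loop} and~\ref{sec:center}, traps two rings of vortices near the boundary when $p$ is large. The three theorems are proved in Section~\ref{sec:proof}.

\section{The natural scale and the radial profile}\label{sec:profile}

For $R=\e^{-2/p}$, the substitution $v(y)=u(y/R)$ gives $\E_\e(u)=R^{p-2}\cF(v;B_R)$ and maps $\cA$ onto
\[
\cA_R=\{v\in W^{1,p}(B_R;\R^2):v=n\text{ on }\partial B_R\}.
\]
Until the end of Section~\ref{sec:center} we fix $R\in(0,\infty]$, with $B_\infty=\R^2$, and so treat the disk and the plane together. Let $\cF_+$ be the functional obtained from $\cF$ on replacing $W$ by $W_+(z)=\frac14(1-|z|^2)_+^2$. The $1$-Lipschitz projection $P(z)=z/\max\{1,|z|\}$ satisfies
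\begin{equation}\label{eq:proj}
\cF(P\circ v;\Omega)\le\cF_+(v;\Omega)\le\cF(v;\Omega).
\end{equation}
Consequently every minimizer of $\cF$ in $\cA_R$ has modulus at most one and also minimizes $\cF_+$.

By the direct method, $\cF$ has a minimizer $U=f(r)e^{i\theta}$ among the maps of $\cA_R$ of this form with $f$ real. Replacing $f$ by $\min\{1,|f|\}$, we may assume $0\le f\le1$. Then $f(0)=0$ and $f(r)\to1$ as $r\to R$. We write $t=\log r$, denote $t$-derivatives by a subscript, and regard radial functions as functions of either variable. Set
\begin{equation}\label{eq:def}
a=|\nabla U|^{p-2},\qquad k=\frac{f_t}{f},\qquad\alpha=-\frac{a_t}{a},\qquad
m=\frac{r^2(1-f^2)_+}{a},\qquad h=\frac{r^2f^2}{a}.
\end{equation}

\begin{lemma}[The profile and its continuation]\label{lem:profile}
The function $f$ extends to a positive $C^2$ function on $(0,\infty)$ with $0\le k\le1$ and
\begin{equation}\label{eq:ode}
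(af_t)_t=af(1-m).
\end{equation}
The map $U=f(r)e^{i\theta}$ is a weak solution of $-\operatorname{div}(a\nabla U)=(1-f^2)_+U$ in $\R^2$. If $R=\infty$, then $f<1$. If $R<\infty$, there is $c>0$ such that
\begin{equation}\label{eq:far}
U(x)=cx+O(|x|^{-1}),\qquad\nabla U(x)=cI+O(|x|^{-2})\qquad\text{as }|x|\to\infty.
\end{equation}
\end{lemma}

For $R=\infty$ these facts, and equation \eqref{eq:k} below, are in \cite[Section~2]{ABGS2}. We adapt the arguments given there so as to include the disk.

\begin{proof}
The Euler--Lagrange equation is $(raf')'=rf(a/r^2-1+f^2)$ on $(0,R)$. It shows that $af'$ is continuous. Hence $f$ is $C^1$ for $r>0$, and smooth where $f>0$. Suppose that $f$ has a largest zero $r_0>0$. Then $f'(r_0)=a(r_0)=0$, so the equation gives $raf'<0$ just to the right of $r_0$. This contradicts $f\ge0$. Thus $f>0$, and \eqref{eq:ode} holds for $r<R$.

Suppose that $(r_1,r_2)$ is a maximal interval on which $f'<0$. Then $0<r_1<r_2<R$ and $f''(r_1)\le0\le f''(r_2)$, so $m(r_1)\ge1\ge m(r_2)$. At both endpoints $m=r^p(1-f^2)f^{2-p}$, which gives $m(r_2)>m(r_1)$, a contradiction. Hence $k\ge0$.

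Equation \eqref{eq:ode} and the identity $|\nabla U|^2=(1+k^2)f^2/r^2$ can be written as
\begin{equation}\label{eq:ric}
k_t=1-m-k^2+\alpha k,\qquad\alpha=(p-2)\Big(1-k-\frac{kk_t}{1+k^2}\Big).
\end{equation}
With $q=p-1$, solving for $k_t$ and $\alpha$ gives
\begin{equation}\label{eq:k}
\frac{1+qk^2}{1+k^2}\,k_t=(1-k)(1+qk)-m,\qquad
\alpha=(p-2)\frac{(1-k)^2+km}{1+qk^2}.
\end{equation}
Wherever $k>1$ we have $k_t\le-(k-1)^2$, and $k$ would blow up at a finite smaller value of $t$. Therefore $k\le1$.

If $R<\infty$, continue $k$ to $t>\log R$ by solving the first equation in \eqref{eq:k} with $m=0$, and continue $f$ by $f_t=kf$. The interval $[0,1]$ is invariant for $k$, so $f\ge1$ there and \eqref{eq:ode} persists. The inequality $(1-k)_t\le-(1+k^2)(1-k)$ yields first $1-k=O(r^{-1})$ and then $1-k=O(r^{-2})$. Since $(\log(f/r))_t=k-1$, we obtain \eqref{eq:far}. If $R=\infty$ and $f$ reached $1$, it would equal $1$ on a half-line, which \eqref{eq:ode} forbids.

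Finally, the first variation at $U$ in a direction $\zeta\in C_c^\infty(B_R;\R^2)$ depends only on the circular means of $\zeta\cdot n$. It therefore vanishes by radial minimality, and the weak equation holds across the origin.
\end{proof}

The following bounds involve neither $p$ nor $R$. This uniformity allows us to cover all parameters.

\begin{lemma}[A monotone quantity]\label{lem:mono}
Let $G=|\nabla U|^p$. The functions $a$ and $G$ are nonincreasing, and $2G-(1-f^2)_+^2$ is nonincreasing and nonnegative. Moreover,
\begin{equation}\label{eq:h}
\alpha\ge0,\qquad h_t=(2+2k+\alpha)h,\qquad k\ge1-\sqrt h .
\end{equation}
\end{lemma}

\begin{proof}
The first two relations in \eqref{eq:h} follow from \eqref{eq:k} and \eqref{eq:def}, and $\alpha\ge0$ gives the monotonicity of $a$ and $G$. Since $k\le1$, we have $p(1+k^2)\ge2(1+qk^2)$. Using $G=(1+k^2)af^2/r^2$, we find
\[
G_t=-\frac{p\,\alpha}{p-2}\,G\le-2km\frac{af^2}{r^2}=-2(1-f^2)_+ff_t=\tfrac12\big((1-f^2)_+^2\big)_t .
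\]
Thus $2G-(1-f^2)_+^2$ is nonincreasing, and its limit at infinity is nonnegative. It follows that $m^2\le2(1+k^2)h\le4h$. By \eqref{eq:k} we have $k_t\ge1-k-m$, whence
\[
\big(e^t(1-k)\big)_t\le2e^t\sqrt h\le\big(e^t\sqrt h\big)_t .
\]
Integration from $-\infty$ gives the last relation in \eqref{eq:h}.
\end{proof}

By \eqref{eq:h}, $h$ increases from $0$ to $\infty$. We define two radii $s_0<s_1$, which may exceed $R$, by
\begin{equation}\label{eq:radii}
h(s_0)=\tfrac12,\qquad h(s_1)=\tfrac12e^{\pi}.
\end{equation}

\begin{lemma}[A supersolution in the core]\label{lem:super}
The function $\phi=f(s_0)^2-f^2$ is positive and nonincreasing for $r<s_0$, has a simple zero at $s_0$, and satisfies $(a\phi_t)_t+am\phi\le0$ for $r<s_0$.
\end{lemma}

\begin{proof}
The first assertions hold because $k\ge0$ and $k(s_0)>0$, by \eqref{eq:h}. Put $y=f^2$ and $y_0=f(s_0)^2\ge y$. From \eqref{eq:ode},
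\[
(a\phi_t)_t+am\phi=r^2\big[(1-y)_+(y+y_0)-2G\big].
\]
The identity $G=(1+k^2)f^4/h$ gives $2G(s_0)\ge4y_0^2$. We apply Lemma~\ref{lem:mono} in three cases. If $y_0\le1/3$, then $2G\ge(1-y)^2\ge(1-y)(y+y_0)$. If $y_0\ge1$, then $2G\ge4y_0^2\ge y+y_0$. If $1/3<y_0<1$, then
\[
2G-(1-y)^2\ge4y_0^2-(1-y_0)^2\ge3y_0-1\ge(1-y)(2y+y_0-1),
\]
which is again the required inequality.
\end{proof}

\begin{lemma}[One change of sign]\label{lem:cross}
There is $\sigma\in[s_1,\infty]$ such that $m\ge1$ for $s_1<r<\sigma$ and $m\le1$ for $r>\sigma$. If $R=\infty$, then $\sigma=\infty$.
\end{lemma}

\begin{proof}
If no such $\sigma$ exists, the set $\{t:m<1\}$ has a component $(t_1,t_2)$ with $\log s_1<t_2<\infty$. Define
\[
\alpha_1(k)=(p-2)\frac{1-k+k^2}{1+qk^2},\qquad J=2kh-2-\alpha_1(k).
\]
Where $m>0$ we have $m_t=(2+\alpha)m-2kh$. By \eqref{eq:k}, it follows that $m_t=-J$ wherever $m=1$. In particular $J(t_2)\le0$. We shall show that $J(t_2)>0$. By \eqref{eq:ric}, $k_t\ge-k^2$ on the closure of the component.

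Assume first that $t_1$ is finite, so that $J(t_1)\ge0$. On $[0,1]$, the derivative $\alpha_1'$ has the sign of $qk^2-2(q-1)k-1$, which is negative. Also
\[
-\frac{k\alpha_1'}{\alpha_1}=\frac{k(1-2k)}{1-k+k^2}+\frac{2qk^2}{1+qk^2}\le3 .
\]
At a point of $[t_1,t_2]$ where $J\ge0$ we have $k>0$ and $\alpha_1\le2kh-2$, so
\[
J_t=(2h-\alpha_1')k_t+2kh(2+2k+\alpha)\ge k(4h+2kh-3\alpha_1)\ge k\big(4h(1-k)+6\big)>0 .
\]
Hence $J(t_2)>0$.

Assume next that $t_1=-\infty$, and let $k_0=(q-1)/q$. By \eqref{eq:h}, $k\to1$ as $t\to-\infty$. By \eqref{eq:k}, $k_t>0$ whenever $m<1$ and $k\le k_0$. Thus $k\ge k_0$ on $(-\infty,t_2]$, and there
\[
k-\alpha_1(k)=\frac{q(k-k_0)(1+k^2)}{1+qk^2}\ge0 .
\]
At the point where $h=1/4$ we have $k\ge1/2$. Since $(1/k)_t\le1$, $(\log h)_t\ge2$ and $h(t_2)>11$, we obtain $1/k\le2+\frac12\log(4h)\le h/2$ at $t_2$. Therefore $J(t_2)\ge4-2-1>0$. This proves the existence of $\sigma$.

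If $\sigma<\infty$, then $af_t$, and hence $f_t$, is nonnegative and nondecreasing for $r>\sigma$. When $R=\infty$, this is incompatible with $f<1$ and $f\to1$.
\end{proof}

\section{Loops that are not contained in a half-plane}\label{sec:loop}

Wirtinger's inequality $\int_\TT|v'|^2\ge\int_\TT|v|^2$ holds for loops with zero mean. A translation of the domain can produce a zero mean on one circle only, so we need a weaker condition for the others. We call a loop $v:\TT\to\R^2$ \emph{balanced} if there is no vector $\nu$ such that $\nu\cdot v>0$ on all of $\TT$.

\begin{lemma}[Wirtinger inequality for balanced loops]\label{lem:loop}
If $v\in H^1(\TT;\R^2)$ is balanced and $H\ge9\pi^2/8$, then
\[
I:=\int_\TT\Big(|v'|^2-|v|^2+\frac H2(1-|v|^2)^2\Big)d\theta\ge0 .
\]
\end{lemma}

\begin{remark}[The threshold]
For $|v|\equiv1$, the lemma follows from the fact that a closed spherical curve not contained in an open hemisphere has length at least $2\pi$, familiar from Fenchel's theorem \cite{Fen}. In general the potential pays for shortcuts near the origin. The constant is compatible with \eqref{eq:radii}, because
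\begin{equation}\label{eq:numbers}
9\pi^2/8<11.2<11.5<e^\pi/2 .
\end{equation}
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
We eliminate the phase and then apply the Modica--Mortola bound to the modulus. It suffices to take $H=2\lambda^2$ with $\lambda=3\pi/4$. Put
\[
\rho=|v|,\qquad z=1-\rho^2,\qquad\delta=\min\rho,\qquad j=\min\{1,\lambda\delta\}.
\]
If $\delta>0$, write $v=\rho e^{i\varphi}$. Either the degree of $v$ is nonzero, or $\varphi$ is periodic with oscillation at least $\pi$. In both cases $\int_\TT|\varphi'|\ge2\pi$. From $\rho^2\varphi'^2\ge2j|\varphi'|-j^2\rho^{-2}$ and $\rho^{-2}=z^2\rho^{-2}+2-\rho^2$ we get
\begin{equation}\label{eq:loop1}
I\ge\int_\TT\Big(\rho'^2+V(\rho)+(1-j^2)z-(1-j)^2\Big)d\theta,\qquad
V(\rho)=\Big(\lambda^2-\frac{j^2}{\rho^2}\Big)z^2\ge0 .
\end{equation}
This also holds when $\delta=j=0$, if quotients with numerator $j$ or $\delta$ are read as zero. For $j=1$ the proof is complete, so assume $j=\lambda\delta<1$.

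Let $M=\min\{1,\max\rho\}$. Since $\int_0^\infty\big(1-(1-\delta^2/y^2)_+^{1/2}\big)dy=\pi\delta/2$, we have
\begin{equation}\label{eq:loop2}
4\int_\delta^M\sqrt{V(y)}\,dy\ge4\lambda\Big(M-\frac{M^3}3-\frac{\pi\delta}2\Big)_+\ge2\pi(M-j)_+ .
\end{equation}
The function $\rho$ crosses $(\delta,M)$ at least twice, so $\int_{\{\rho<1\}}2|\rho'|\sqrt{V(\rho)}$ is at least the left side of \eqref{eq:loop2}.

If $\max\rho\le1$, it follows that
\[
\frac I{2\pi}\ge(M-j)_++(1-j)\big(2j-(1+j)M^2\big).
\]
The right side is nonnegative for $M\le j$. On $[j,1]$ it is concave in $M$, and at $M=1$ it equals $j(1-j)$. Hence $I\ge0$.

Suppose now that $\max\rho>1$, and let
\[
\Lambda=\Big(1+\frac{1-j^2}{\lambda^2}\Big)^{1/2}\ge1+\frac{1-j^2}{4\lambda^2}.
\]
On $\{\rho<1\}$ we have $z\ge V/\lambda^2$, and therefore $\rho'^2+V+(1-j^2)z\ge2\Lambda|\rho'|\sqrt V$. On $\{\rho\ge1\}$ we have
\[
V+(1-j^2)z\ge(1-j^2)(\lambda^2z^2+z)\ge-\frac{1-j^2}{4\lambda^2}.
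\]
Using \eqref{eq:loop1} and \eqref{eq:loop2} with $M=1$, we conclude that
\[
\frac I{2\pi}\ge(1-j)\Big(\Lambda-\frac{1+j}{4\lambda^2}-1+j\Big)\ge j(1-j)\Big(1-\frac{1+j}{4\lambda^2}\Big)\ge0 .\qedhere
\]
\end{proof}

\section{Recentering and the convexity remainder}\label{sec:center}

For a map $v$ on $\R^2$, let $v_0(r)$ be its mean over $\partial B_r$, and let $v^\perp=v-v_0$. We say that $v$ is \emph{centered} if $v_0(s_0)=0$ and the loop $\theta\mapsto v(re^{i\theta})$ is balanced for every $r>s_0$.

\begin{lemma}[Choice of the center]\label{lem:center}
Let $u$ minimize $\cF$ in $\cA_R$. If $R<\infty$, extend $u$ by $U$ outside $B_R$. Then $u(b+\cdot)$ is centered for some $b\in\R^2$.
\end{lemma}

\begin{proof}
The mean of $u$ over $\partial B_{s_0}(b)$ is continuous in $b$. As $|b|\to\infty$, it equals $cb+o(1)$ if $R<\infty$, by \eqref{eq:far}. It equals $u(b)+o(1)$ if $R=\infty$, by Morrey's inequality. In both cases it has degree one on large circles, so it vanishes at some $b$.

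It remains to show that if $g=\nu\cdot u$, with $|\nu|=1$, is positive on the boundary of a disk $B$, then $g>0$ in $B$. Indeed, for $B=B_r(b)$ with $r>s_0$ this would contradict the choice of $b$.

Outside $B_R$, the sign of $g$ is constant along each ray from the origin. Following such a ray outwards until it meets $\partial B$, we see that $g>0$ on the compact set $\partial B\cup(\overline B\setminus B_R)$. Choose $\tau>0$ smaller than the minimum of $g$ on this set, and put $\Omega=B\cap B_R$. In $\Omega$, replace the component $g$ of $u$ by $\max\{|g|,\tau\}$. This leaves $u$ unchanged near $\partial\Omega$ and does not increase $W_+(u)$. It lowers $|\nabla u|^2$ by $|\nabla g|^2$ on $\Omega\cap\{|g|<\tau\}$ and preserves it almost everywhere else. Since $u$ minimizes $\cF_+$, the function $(\tau-|g|)_+$ has zero gradient in $\Omega$. It vanishes near $\partial\Omega$, hence in all of $\Omega$. Thus $|g|\ge\tau$ on the connected set $\overline B$, and $g>0$ there.
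\end{proof}

Let $v\in W^{1,p}_{\rm loc}(\R^2;\R^2)$ and $w=v-U$. The two remainders
\[
\cB=\frac{|\nabla v|^p-|\nabla U|^p}{p}-\frac a2\big(|\nabla v|^2-|\nabla U|^2\big),\qquad
\cN=W_+(v)-W_+(U)+\frac{(1-f^2)_+}2\big(|v|^2-f^2\big)
\]
are nonnegative by convexity, and $\cB=0$ only where $|\nabla v|=|\nabla U|$. Where $f<1$,
\begin{equation}\label{eq:N}
\cN=\tfrac14\big(|P(v)|^2-f^2\big)^2+\tfrac12(1-f^2)\big(|v|^2-1\big)_+ .
\end{equation}
Testing the equation for $U$ with $w$ on $B_L$ gives
\begin{equation}\label{eq:expand}
\cF_+(v;B_L)-\cF_+(U;B_L)=\int_{B_L}\cB\,dx+\frac12I_L+\int_{\partial B_L}af'\,n\cdot w\,d\mathcal H^1,
\end{equation}
where
\[
I_L=\iint_{r<L}\big(Q(w)+2r^2\cN\big)\,d\theta\,dt,\qquad Q(w)=a\big(|w_t|^2+|w_\theta|^2-m|w|^2\big).
\]
All terms are integrable, by H\"older's inequality and the bound $am\le r^2$.

\begin{proposition}[Positivity for centered maps]\label{prop:pos}
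Let $v$ be centered. Put $\kappa=k$ for $r<\sigma$ and $\kappa=0$ for $r\ge\sigma$. Then, for every $L>s_1$,
\begin{equation}\label{eq:pos}
I_L\ge\iint_{r<L}a|w^\perp_t-\kappa w^\perp|^2+\iint_{r<s_1}a\big(|w_\theta^\perp|^2-|w^\perp|^2\big)+\iint_{r<s_1}2r^2\cN .
\end{equation}
Each of the three integrals on the right is nonnegative.
\end{proposition}

\begin{proof}
We use linear estimates for $r<s_1$ and Lemma~\ref{lem:loop} for $r>s_1$. For a positive function $\phi(t)$, the Hardy factorization reads
\begin{equation}\label{eq:hardy}
a|\zeta_t|^2+\frac{(a\phi_t)_t}{\phi}|\zeta|^2=a\Big|\zeta_t-\frac{\phi_t}\phi\zeta\Big|^2+\Big(a\frac{\phi_t}\phi|\zeta|^2\Big)_t .
\end{equation}
With $\phi=f$ and \eqref{eq:ode}, it becomes
\begin{equation}\label{eq:hardyf}
Q(\zeta)=a|\zeta_t-k\zeta|^2+a\big(|\zeta_\theta|^2-|\zeta|^2\big)+\big(ak|\zeta|^2\big)_t .
\end{equation}
On each circle, the integral of $Q(w)$ is the sum of those of $Q(w_0)$ and $Q(w^\perp)$. Since $w_0=v_0$ vanishes at $s_0$ and is locally in $H^1$, we have $|w_0|^2=o(|r-s_0|)$ as $r\to s_0$.

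\step{Step 1: the mean for $r<s_0$.}
With $\phi$ from Lemma~\ref{lem:super}, identity \eqref{eq:hardy} gives $Q(w_0)\ge(a\phi_t\phi^{-1}|w_0|^2)_t$. The function being differentiated is nonpositive and tends to zero as $r\uparrow s_0$. Hence $\int_{r<s_0}Q(w_0)\,dt\ge0$.

\step{Step 2: the mean for $s_0<r<s_1$.}
Let $\zeta=w_0/f$ and $y=\cot(\frac12\log(2h))$. By \eqref{eq:radii}, $y$ has a simple pole at $s_0$, is regular on $(s_0,s_1]$, and vanishes at $s_1$. We have $y_t=-(1+y^2)(1+k+\alpha/2)$ and $(af^2)_t=(2k-\alpha)af^2$. Therefore \eqref{eq:hardyf} gives
\[
Q(w_0)-\big(a(k+y)|w_0|^2\big)_t
=af^2\Big\{|\zeta_t-y\zeta|^2+\Big(k(1-y)^2+\frac\alpha2(1+y)^2\Big)|\zeta|^2\Big\}\ge0 .
\]
Integrating, we obtain $\int_{s_0<r<s_1}Q(w_0)\,dt\ge(ak|w_0|^2)(s_1)$.

\step{Step 3: the remaining modes for $r<s_1$.}
Integrate \eqref{eq:hardyf} with $\zeta=w^\perp$. The inner boundary term tends to zero along a sequence $t\to-\infty$, because $0\le k\le1$ and
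\[
\iint_{r<s_1}a|w^\perp|^2\le\iint_{r<s_1}a|w_\theta|^2<\infty .
\]
Adding Steps 1 and 2, we get
\begin{equation}\label{eq:inner}
\iint_{r<s_1}Q(w)\ge\iint_{r<s_1}a\big(|w_t^\perp-kw^\perp|^2+|w^\perp_\theta|^2-|w^\perp|^2\big)+\Big(ak\int_\TT|w|^2d\theta\Big)(s_1).
\end{equation}

\step{Step 4: the circles with $r>s_1$.}
Let $\mu=\min\{m,1\}$. We claim that, for almost every $r>s_1$,
\begin{equation}\label{eq:circle}
\int_\TT\Big(a\mu\big(|w_\theta|^2-|w|^2\big)+2r^2\cN\Big)d\theta\ge0 .
\end{equation}
This is clear if $m=0$, so let $m>0$, that is, $f<1$. Since $U_{\theta\theta}=-U$, the integral is unchanged when $w$ is replaced by $v$. Put $\widetilde v=P(v)/f$, which is a balanced loop. By \eqref{eq:N},
\[
2r^2\cN-a\mu|v|^2=af^2\Big(\frac h2(1-|\widetilde v|^2)^2-\mu|\widetilde v|^2\Big)+a(m-\mu)\big(|v|^2-1\big)_+ .
\]
The last term is nonnegative, and $|v_\theta|\ge f|\widetilde v_\theta|$. Thus \eqref{eq:circle} follows from Lemma~\ref{lem:loop} with $H=h/\mu\ge e^\pi/2$, in view of \eqref{eq:numbers}.

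For $s_1<r<\min\{\sigma,L\}$ we have $\mu=1$ by Lemma~\ref{lem:cross}, and we integrate \eqref{eq:hardyf} with $\zeta=w$. The boundary term at $s_1$ cancels the one in \eqref{eq:inner}, and the outer boundary term is nonnegative. For $r>\sigma$ we have $\mu=m\le1$, so
\[
Q(w)\ge a|w_t|^2+a\mu\big(|w_\theta|^2-|w|^2\big).
\]
In both regions we apply \eqref{eq:circle} and $\int_\TT|w_t-\kappa w|^2\ge\int_\TT|w_t^\perp-\kappa w^\perp|^2$. Together with \eqref{eq:inner}, this proves \eqref{eq:pos}. The second integral on the right of \eqref{eq:pos} is nonnegative by Wirtinger's inequality.
\end{proof}

\section{Large exponents and two rings of vortices}\label{sec:ring}

We now look for critical points with $N$ vortices of degree $1$ on one circle and $N$ vortices of degree $-1$ on a larger circle, placed on alternating rays. A map with this structure passes from $-n$ to $n$ across the two rings. As $p\to\infty$, the gradient term turns into the constraint $|\nabla u|\le1$, and each core becomes a rigid disk of radius $\sqrt2$. For a suitable spacing of the rays, this constraint prevents the rings from contracting, from meeting, and from reaching the boundary.

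We begin with the rigidity of a core. The profile $z/\sqrt2$, whose potential energy on $B_{\sqrt2}$ is $\pi/6$, was identified in \cite{ABGS2,ABGS3}. The next lemma localizes the whole-plane result of \cite{ABGS3}.

\begin{lemma}[Local rigidity of a core]\label{lem:rigid}
There is $\eta\in(0,1/100)$ with the following property. Let $g:B_{3/2}\to\C$ be Lipschitz, with
\[
|\nabla g|\le1,\qquad g(\bar z)=\overline{g(z)},\qquad|g(z)-z/\sqrt2|\le\eta\ \text{ on }B_{\sqrt2}.
\]
Then $\int_{B_{3/2}}W(g)\ge\pi/6$. If equality holds, there is $\xi\in[-2\eta,2\eta]$ such that $g(z)=(z-\xi)/\sqrt2$ on $B_{\sqrt2}(\xi)$.
\end{lemma}

\begin{proof}
It suffices to derive the formula for $g$ from the assumption $\int_{B_{3/2}}W(g)\le\pi/6$. The constants below are absolute. The $C^1$ function $y(r)=\pi/6-\int_{B_r}W(g)$ is nonnegative and nonincreasing, and $y(\sqrt2)\le C\eta$. In particular, the annulus $\{\sqrt2\le|z|<3/2\}$ carries potential energy at most $C\eta$. If $\eta$ is small, the Lipschitz bound gives $|g|\ge1/2$ on this annulus, and $g$ has degree one on each of its circles.

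The one-form $\frac1{24}\big(1-(1-|\zeta|^2)^3\big)\,d\arg\zeta$ is smooth on $\C$, and its differential is $W(\zeta)\,d\zeta_1\wedge d\zeta_2$. By Stokes' theorem, for almost every $r\in(\sqrt2,3/2)$,
\begin{equation}\label{eq:stokes}
y(r)+\int_{B_r}W(g)\big(1-2\det\nabla g\big)=\frac1{12}\int_{\partial B_r}(1-|g|^2)^3\,d\arg g\le C|y'(r)|^{4/3}.
\end{equation}
For the inequality we used $|y'(r)|=\int_{\partial B_r}W(g)$ and $\max_{\partial B_r}\big|1-|g|^2\big|^3\le C|y'(r)|$, which follows from the Lipschitz bound. Both terms on the left of \eqref{eq:stokes} are nonnegative, since $2\det\nabla g\le|\nabla g|^2\le1$. Hence $(y^{1/4})'\le-1/C$ as long as $y>0$. For small $\eta$, it follows that $y=0$ on $[1.45,1.5)$.

Now \eqref{eq:stokes} gives $2\det\nabla g=|\nabla g|^2=1$ almost everywhere in $\{|g|<1\}$. Let $\Omega$ be the component of this open set that contains $0$. There $g$ is holomorphic with $|g'|=1/\sqrt2$, so it is affine. By the reflection symmetry, $g=\pm(z-\xi)/\sqrt2$ in $\Omega$, with $\xi$ real and $|\xi|\le\sqrt2\eta$. The set $\Omega$ is open and relatively closed in $B_{\sqrt2}(\xi)$, so it equals this disk. Closeness to $z/\sqrt2$ selects the positive sign.
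\end{proof}

Fix this $\eta$. For large $R<\infty$, set
\[
N=\lceil2\pi R/7\rceil,\qquad\gamma=\pi/N,\qquad S=\{re^{i\theta}:0<r<R,\ 0<\theta<\gamma\}.
\]
Then $\gamma R\le7/2$, and $\gamma R\to7/2$ as $R\to\infty$. We call $u\in\cA_R$ \emph{dihedral} if $u(\bar z)=\overline{u(z)}$ and $u(e^{2i\gamma}z)=e^{2i\gamma}u(z)$. For such a map, $e^{-i\theta}u$ is real on the two straight sides of $S$, and $\cF(u;B_R)=2N\cF(u;S)$. We describe $u$ near these sides by the maps
\[
u^{1,b}(z)=u(b+z),\qquad u^{2,b}(z)=e^{-i\gamma}u\big(e^{i\gamma}(b+\bar z)\big),\qquad b>0,
\]
both of which commute with conjugation. Define
\begin{gather*}
\Pi_R=\{(b_1,b_2):\ \gamma b_1\ge3.3,\quad b_2-b_1\ge2,\quad R-b_2\ge1.6\},\\
d(u;b_1,b_2)=\max_{l=1,2}\ \sup_{|z|\le\sqrt2}\big|u^{l,b_l}(z)-z/\sqrt2\big|,\\
\cK_R=\{u\in\cA_R\text{ dihedral}:\ d(u;b_1,b_2)\le\eta\text{ for some }(b_1,b_2)\in\Pi_R\}.
\end{gather*}
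The set $\Pi_R$ is compact, and weak convergence in $W^{1,p}(B_R)$ implies uniform convergence. Therefore $\cF$ attains its minimum on $\cK_R$ whenever $\cK_R$ is nonempty.

\begin{lemma}[Energy of the rings]\label{lem:upper}
For large $R$ the set $\cK_R$ is nonempty, and
\[
\limsup_{p,R\to\infty}\ \min_{u\in\cK_R}\cF(u;S)\le\pi/6 .
\]
\end{lemma}

\begin{proof}
We build two half vortices in a strip and then transplant them to $S$. Fix $\tau\in(1,1+\eta)$ and put $D=7/(2\tau)$, so that $1+3\pi/4<D<7/2$. On the strip $\{z=x+iy:0\le y\le D\}$, with $\arg z\in[0,\pi]$, define
\[
\vartheta=\min\big\{\max\{\arg z,\min\{\pi,-x-2\}\},\ (6-x)_+\big\},\qquad\varphi=\max\{\vartheta,\ y+\pi-D\}.
\]
Then $|\nabla\varphi|\le1$ for $|z|\ge\sqrt2$. We have $\vartheta=\arg z$ for $|x|\le2$, and $\sqrt2\sin\beta-\beta\le1-\pi/4<D-\pi$ for $\beta\in[0,\pi]$. Hence $\varphi=\arg z$ on $|z|=\sqrt2$. Let $\Phi_1=z/\sqrt2$ for $|z|\le\sqrt2$ and $\Phi_1=e^{i\varphi}$ elsewhere. This map is continuous, is real on both sides of the strip, and satisfies $|\nabla\Phi_1|\le1$. Its phase is $\pi$ for $x\le-6$ and $(y+\pi-D)_+$ for $x\ge6$.

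Choose $T>12$ with $1+(T-12)^{-2}<\tau^2$, and let $\ell$ be the affine function with $\ell(6)=D-\pi$ and $\ell(T-6)=0$. Set
\[
\Phi(z)=\begin{cases}
\Phi_1(z),&x\le6,\\
\exp\big(i\min\{\pi,(y-\ell(x))_+\}\big),&6\le x\le T-6,\\
-\overline{\Phi_1(T+iD-z)},&x\ge T-6 .
\end{cases}
\]
The pieces match. The map $\Phi$ is real on both sides, equals $-1$ for $x\le-6$, and equals $1$ for $x\ge T+6$. Moreover $\|\nabla\Phi\|_\infty<\tau$ and $\int W(\Phi)=\pi/6$.

Let $b_2=R-7\tau$ and $b_1=b_2-\tau T$, so that $(b_1,b_2)\in\Pi_R$ for large $R$. The formula
\[
u(re^{i\theta})=\min\{1,r/2\}\,e^{i\theta}\,\Phi\Big(\frac{r-b_1}\tau+i\frac{D\theta}\gamma\Big)\qquad\text{on }S
\]
extends by reflection to a dihedral map in $\cA_R$. On $S\cap\{r\ge b_1-6\tau\}$, the differential of the argument of $\Phi$ tends uniformly to $\tau^{-1}I$ as $R\to\infty$. Consequently $d(u;b_1,b_2)\to1-1/\tau<\eta$, and $|\nabla u|\le1$ on this region for large $R$. The energy of this region is thus at most $\tau^2\pi/6+C_\tau/p+o(1)$, where $o(1)$ is independent of $p$. On the rest of $S$ we have $u=-\min\{1,r/2\}n$, whose energy is at most $C\gamma$ for $p\ge3$. Let $p,R\to\infty$, and then $\tau\downarrow1$.
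\end{proof}

\begin{proposition}[The constraint is inactive]\label{prop:ring}
There are $p_0$ and $R_0$ such that, for $p\ge p_0$ and $R\ge R_0$, every minimizer $u$ of $\cF$ on $\cK_R$ has the following properties:
\begin{enumerate}
\item $d(u;b_1,b_2)<\eta$ for some $(b_1,b_2)\in\Pi_R$;
\item $\cF(u;S)\le1$, and $u(r)\le-1/2$ for all real $r\in[R/2,\,0.93R]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take any sequence of minimizers $u$ with $p\to\infty$ and $R\to\infty$, together with pairs $(b_1,b_2)\in\Pi_R$ for which $d(u;b_1,b_2)\le\eta$. It suffices to prove that (1) and (2) hold eventually along a subsequence. We omit the index and pass to subsequences freely. By Lemma~\ref{lem:upper}, $\limsup\cF(u;S)\le\pi/6<1$.

\step{Step 1: the cores carry all the potential energy.}
Extend $u$ by $n$ outside $B_R$. A disk $B$ of fixed radius centered in $\{|z|\ge R/2\}$ meets a bounded number of copies of $S$, so $\cF(u;B)\le C$. Hence $u$ is bounded in $L^4(B)$ and, for each fixed $s>2$,
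\[
\|\nabla u\|_{L^s(B)}\le|B|^{1/s-1/p}(Cp)^{1/p}\longrightarrow|B|^{1/s}.
\]
The maps $u$ are therefore uniformly bounded and uniformly equicontinuous on $\{|z|\ge R/2\}$. Moreover, $u^{l,b_l}\to g_l$ locally uniformly in $\C$, with $|\nabla g_l|\le1$.

The disks $B_{3/2}(b_1)$ and $B_{3/2}(b_2e^{i\gamma})$ are eventually disjoint, since $b_1\sin\gamma>3.2$, and half of each lies in $S$. Thus $\sum_l\int_{B_{3/2}}W(g_l)\le\pi/3$, and both $g_1$ and $g_2$ realize equality in Lemma~\ref{lem:rigid}. Let $\xi_1,\xi_2$ be the resulting shifts, and put $c_l=b_l+\xi_l$. Then
\begin{equation}\label{eq:d0}
d(u;c_1,c_2)\longrightarrow0 .
\end{equation}
We call the disks $B_{\sqrt2}(c_1)$, $B_{\sqrt2}(c_2e^{i\gamma})$ and their rotated copies the \emph{cores}. The two half cores in $S$ carry potential energy $\pi/6+o(1)$, so the potential energy in the rest of $S$ tends to zero. Distinct cores stay a fixed distance apart. By equicontinuity, $|u|\to1$ uniformly on the part of $\{|z|\ge R/2\}$ outside the cores.

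On the sides of $S$, the function $e^{-i\theta}u$ is real and continuous. By \eqref{eq:d0}, it tends to $-1$ at the inner edge of each core. Hence
\begin{equation}\label{eq:sign}
u\longrightarrow-1\quad\text{uniformly on }[R/2,\,c_1-\sqrt2]\ \cup\ e^{i\gamma}[R/2,\,c_2-\sqrt2].
\end{equation}
Since $b_1\ge3.3/\gamma>0.94R$, this proves (2).

In view of \eqref{eq:d0}, property (1) will follow once we know that $(c_1,c_2)\in\Pi_R$ eventually. Define
\[
D=\lim\gamma c_1\in[3.3,\,3.5],\qquad T=\lim(c_2-c_1)\in[1.96,\infty],\qquad X=\lim(R-c_2)\in[1.58,\infty].
\]
We shall prove that $D>3.3$, $T>2$ and $X>1.6$. Each estimate uses the following observation. If $|\nabla g|\le1$ and $|g|=1$ on a segment, then the angle between the values of $g$ at its endpoints is at most the length of the segment.

\step{Step 2: distance from the boundary.}
Assume $X<\infty$, and let $g=\lim u^{2,c_2}$. Then $g(1+i)=e^{i\pi/4}$, while $g(X+i)=1$ by the boundary condition. The segment between these points avoids the limiting open cores. Hence $X\ge1+\pi/4>1.6$.

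\step{Step 3: width of the sector and separation of the rings.}
Now let $g=\lim u^{1,c_1}$. Again $g(1+i)=e^{i\pi/4}$, and we move vertically upwards from this point. If $T<\infty$, the second core converges to $B_{\sqrt2}(T+iD)$, on which $g(z)=\overline{(z-T-iD)}/\sqrt2$.

If $T>1+\sqrt2$, the segment from $1+i$ to $1+iD$ avoids the cores, and $g(1+iD)=-1$ by \eqref{eq:sign}. Thus $D\ge1+3\pi/4>3.35$, and both required inequalities hold.

If $T\le1+\sqrt2$, write $T-1=\sqrt2\cos\beta$. Since $T\ge1.96$, we may take $\beta\in[0,\pi/3]$. The vertical segment first meets the closure of the second core at $1+i(D-\sqrt2\sin\beta)$, where $g=e^{i(\pi-\beta)}$. Therefore
\[
D\ge1+\frac{3\pi}4+\psi(\beta),\qquad\psi(\beta)=\sqrt2\sin\beta-\beta .
\]
The function $\psi$ vanishes at $0$, increases on $[0,\pi/4]$, and decreases on $[\pi/4,\pi/3]$ to $\psi(\pi/3)>0.17$. In particular $D>3.35$. If $T\le2$, then $\beta\ge\pi/4$, and we would get $D>3.52$. This contradicts $D\le3.5$. Hence $T>2$.
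\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:disk} and~\ref{thm:plane}]
Let $R\in(0,\infty]$, and let $u$ minimize $\cF$ in $\cA_R$. Such a map exists by the direct method if $R<\infty$, and by \cite{ABGS1} if $R=\infty$. When $R<\infty$, extend $u$ by $U$. Take $b$ from Lemma~\ref{lem:center}, and set $v=u(b+\cdot)$ and $w=v-U$.

\step{Step 1: all remainders vanish.}
Suppose that $R<\infty$ and $L>R+|b|$. The energy density of $U$ is radially nonincreasing, by Lemmas~\ref{lem:profile} and~\ref{lem:mono}. Together with the minimality of $u$, this gives
\[
\cF_+(v;B_L)=\cF_+(u;B_L(b))\le\cF_+(U;B_L(b))\le\cF_+(U;B_L).
\]
By \eqref{eq:far},
\begin{equation}\label{eq:wfar}
w(x)=cb+O(|x|^{-2})\qquad\text{as }|x|\to\infty .
\end{equation}
The function $af'$ is bounded at infinity and $n$ has zero circular mean. Hence the boundary term in \eqref{eq:expand} is $O(1/L)$.

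If $R=\infty$, the left side of \eqref{eq:expand} tends to $\cF(u;\R^2)-\cF(U;\R^2)\le0$. The boundary term is $O(L^{2-p})$, because $|w|\le2$ and $|\nabla U|\le\sqrt2/r$.

In both cases $\int_{B_L}\cB+\frac12I_L\le o(1)$ as $L\to\infty$. By Proposition~\ref{prop:pos}, $\cB=0$ almost everywhere and the three integrals on the right of \eqref{eq:pos} vanish. Using the equality case of Wirtinger's inequality, we obtain a constant real $2\times2$ matrix $M_1$ such that
\begin{equation}\label{eq:equal}
|\nabla v|=|\nabla U|\ \text{ a.e.},\qquad w^\perp=f(\min\{r,\sigma\})\,M_1n,\qquad\cN=0\ \text{ in }B_{s_1}.
\end{equation}

\step{Step 2: identification of the minimizer.}
We claim that $v=MU+v_0(r)$, where $M=I+M_1$ is orthogonal. If $R<\infty$, then $w^\perp\to0$ at infinity by \eqref{eq:wfar}, so $M_1=0$. If $R=\infty$, then $\sigma=\infty$ by Lemma~\ref{lem:cross}, which gives the formula for $v$. In this case \eqref{eq:N} and \eqref{eq:equal} give $|v|=f$ on $\partial B_{s_0}$, where $v_0=0$. Hence $|Mn|\equiv1$, and the claim follows.

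The mean of $|\nabla v|^2$ over $\partial B_r$ is now $|\nabla U|^2+|v_0'|^2$. By \eqref{eq:equal}, $v_0$ is constant, and so $v_0\equiv v_0(s_0)=0$. If $R<\infty$, we have shown that $w=0$. Then \eqref{eq:wfar} gives $b=0$, so $u=U$. If $R=\infty$, then $u=MU(\cdot-b)$, and the degree condition forces $M$ to be a rotation. All maps of this form have the same energy, so Theorem~\ref{thm:plane} is proved.

\step{Step 3: the rate of convergence.}
Let $R=\e^{-2/p}$, so that $f_\e(\rho)=f(R\rho)$. Since $0\le k\le1$, integration of the first equation in \eqref{eq:k} gives $\int_{t-1}^tm\le2p$. For $r\le R$, the bound $|\nabla U|\le\sqrt2/r$ gives $m\ge2^{1-p/2}r^p(1-f^2)$. As $f$ is nondecreasing, we deduce that $1-f(r)^2\le C_pr^{-p}$ for $r\le R$. This is the first estimate in \eqref{eq:rate}, and it implies the bound on the potential. The gradient bound follows from
\[
|\nabla(u_\e-n)|^2=f_\e'^2+\frac{(1-f_\e)^2}{\rho^2},\qquad0\le f_\e'\le\frac1\rho,\qquad\int_r^1f_\e'\,d\rho\le C_p\e^2r^{-p},
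\]
where $\rho=|x|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Fix $p\ge p_0$, let $R=\e^{-2/p}\ge R_0$, and let $u$ minimize $\cF$ on $\cK_R$. We show that $v_\e(x)=u(Rx)$ has the required properties.

\step{Step 1: $u$ is a critical point.}
By Proposition~\ref{prop:ring}(1), every dihedral map in $\cA_R$ that is uniformly close to $u$ belongs to $\cK_R$. The first variation at $u$ therefore vanishes on test maps with the dihedral symmetries. Averaging an arbitrary test map over the dihedral group does not change the first variation. Hence $u$ is a critical point in $\cA_R$.

\step{Step 2: the energy per sector inside the rings tends to zero.}
Let $Q_r=S\cap\{r<|z|<r+1\}$, and fix $\delta\in(0,9/10)$. For $\delta R\le r\le R-1$, these cells are bi-Lipschitz images of the unit square, with constants independent of $R$ and $r$. Morrey's inequality and the potential term give, uniformly for such $r$,
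\begin{equation}\label{eq:cell}
\cF(u;Q_r)\to0\quad\Longrightarrow\quad\operatorname{osc}_{Q_r}u+\sup_{Q_r}\big||u|-1\big|\to0 .
\end{equation}
Since $\cF(u;S)\le1$, there is $r_0\in(0.91R,\,0.92R)$ with $\cF(u;Q_{r_0})\le C/R$. By Proposition~\ref{prop:ring}(2), $u(r_0)\le-1/2$. Also $n\to1$ uniformly on $S$. Thus \eqref{eq:cell} shows that $u+n$ tends to zero in $L^\infty(Q_{r_0})$ and in $W^{1,p}(Q_{r_0})$.

Replace $u$ by $-\min\{1,|z|/2\}n$ in $B_{r_0}$, and by $-n+(|z|-r_0)(u+n)$ in $B_{r_0+1}\setminus B_{r_0}$. The new map is dihedral. It belongs to $\cK_R$ for large $R$, because the constraint involves only points with $|z|\ge0.94R-\sqrt2$. Its energy in $S\cap B_{r_0+1}$ tends to zero. By minimality,
\[
\cF(u;S\cap B_{r_0+1})\longrightarrow0\qquad\text{as }R\to\infty .
\]

\step{Step 3: the limit is $-n$.}
Now \eqref{eq:cell} applies to every $r\in[\delta R,r_0]$. On this interval $u(r)$ is real and continuous, its modulus tends uniformly to one, and it is negative at $r_0$. Hence $u\to-1$ uniformly on all these cells. Since $|u+n|$ is invariant under the dihedral group, $u+n\to0$ uniformly on $\{\delta R\le|z|\le0.9R\}$. Rescaling to the unit disk completes the proof.
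\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGS1} Y. Almog, L. Berlyand, D. Golovaty and I. Shafrir, \emph{Global minimizers for a $p$-Ginzburg--Landau-type energy in $\R^2$}, J. Funct. Anal. \textbf{256} (2009), 2268--2290.

\bibitem{ABGS2} Y. Almog, L. Berlyand, D. Golovaty and I. Shafrir, \emph{Radially symmetric minimizers for a $p$-Ginzburg Landau type energy in $\R^2$}, Calc. Var. Partial Differential Equations \textbf{42} (2011), 517--546; arXiv:1011.2412.

\bibitem{ABGS3} Y. Almog, L. Berlyand, D. Golovaty and I. Shafrir, \emph{On the limit $p\to\infty$ of global minimizers for a $p$-Ginzburg--Landau-type energy}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 1159--1174.

\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.

\bibitem{Brezis} H. Brezis, \emph{Some of my favorite open problems}, Rend. Lincei Mat. Appl. \textbf{34} (2023), 307--335.

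\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei and W. Yang, \emph{On Brezis' open problem 2.2}, arXiv:2608.15957.

\bibitem{DMSS} G. Di Fratta, C. B. Muratov, T. M. Simon and V. V. Slastikov, \emph{Uniqueness and radial symmetry of magnetic skyrmions}, arXiv:2611.02141.

\bibitem{DSZ} G. Di Fratta, V. V. Slastikov and A. D. Zarnescu, \emph{Asymptotic radial symmetry of $p$-Ginzburg--Landau minimizers on the disk}, arXiv:2611.20250.

\bibitem{Fen} W. Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener Raumkurven}, Math. Ann. \textbf{101} (1929), 238--252.

\bibitem{IN} R. Ignat and L. Nguyen, \emph{Global minimality of the degree-one Ginzburg--Landau vortex solution in the unit ball in dimensions $n\ge2$}, arXiv:2609.35398.

\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, \emph{Uniqueness of degree-one Ginzburg--Landau vortex in the unit ball in dimensions $N\ge7$}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 922--926.

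\bibitem{Mir} P. Mironescu, \emph{Les minimiseurs locaux pour l'\'equation de Ginzburg--Landau sont \`a sym\'etrie radiale}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{323} (1996), 593--598.

\bibitem{Mur} K. Murakami, \emph{Uniqueness and axial symmetry of degree-one minimizers for the magnetic Ginzburg--Landau energy}, arXiv:2612.37158.

\bibitem{PR} F. Pacard and T. Rivi\`ere, \emph{Linear and Nonlinear Aspects of Vortices: The Ginzburg--Landau Model}, Birkh\"auser, 2000.

\bibitem{Wei} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\end{thebibliography}
\end{document}
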